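\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{hzero}{Assumption ($\mathrm{H}_0$)}
\newtheorem*{hlat}{Assumption ($\mathrm{H}_d$)}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\1{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\im}{Im}

\title{Quasi-limiting distributions and survival asymptotics for the symmetric exclusion process conditioned to avoid a finite set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the symmetric exclusion process on $\Z^d$, started from the Bernoulli measure of density $\rho$ and conditioned to keep a finite set empty until time $t$. Asselah and Ferrari conjectured in 2002 that, in dimensions $3$ and $4$, the conditioned law converges to a limit which is singular with respect to the Bernoulli measure. We prove this conjecture, as a case of a dichotomy that holds on any countable set. We also construct a quasi-ergodic distribution. Finally, we show that the survival probability is $\exp(-\lambda t-\kappa_3\sqrt t+O(t^\varepsilon))$ in dimension $3$ and is equivalent to $Ct^{-\kappa_4}e^{-\lambda t}$ in dimension $4$. Here $\lambda=\lambda(\rho)$, and $\kappa_3,\kappa_4$ are explicit multiples of $\rho(1-\rho)\lambda'(\rho)^2$.
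\end{abstract}

\tableofcontents

\section{Introduction}

Let $S$ be a countable set, and let $q(x,y)=q(y,x)\geq 0$ satisfy $\sup_x\sum_y q(x,y)<\infty$. The \emph{symmetric exclusion process} $(\eta_t)_{t\geq0}$ takes values in the subsets of $S$. It is obtained by \emph{stirring}: the contents of $x$ and $y$ are exchanged at rate $q(x,y)$. For $\rho\in(0,1)$, the Bernoulli product measure $\nu=\nu_\rho$ of density $\rho$ is reversible.

Let $k\colon S\to[0,\infty)$ be finitely supported and not identically zero. Each site $x$ receives \emph{marks} at the times of an independent Poisson process of rate $k(x)$. We denote by $\tau$ the first time at which a mark falls on an occupied site. In other words, the process is killed at rate $V(\eta)=\sum_{x\in\eta}k(x)$. We write $\P_\eta$ and $\P_\mu$ for the laws started from a configuration $\eta$ and from a measure $\mu$, and we set
\[
Z_t=\P_\nu(\tau>t),\qquad \mu_t=\P_\nu(\eta_t\in\cdot\mid\tau>t).
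\]

The main example is the \emph{hitting problem}. Consider the process on $\Z^d$ with rate one on each edge, and let $\tau_\Lambda$ be the first time at which some site of a finite set $\Lambda\neq\emptyset$ is occupied. Take $S=\Z^d\setminus\Lambda$, and let $k(x)$ be the number of neighbours of $x$ in $\Lambda$. As long as $\Lambda$ is empty, the edges between $\Lambda$ and $S$ act as marks. Hence
\[
\P_{\nu}(\tau_\Lambda>t)=(1-\rho)^{|\Lambda|}Z_t,
\]
and $\mu_t$ is the law of the configuration at time $t$ given $\tau_\Lambda>t$. A second example is $S=\Z^d$ with $k=\theta\1_{\{0\}}$, for which $Z_t$ is the Laplace transform at $\theta$ of the occupation time of the origin.

\begin{definition}
Let $\mu$ and $\beta$ be probability measures on the subsets of $S$. Limits are weak limits for the product topology.
\begin{enumerate}[i)]
\item $\mu$ is \emph{quasi-stationary} if $\P_\mu(\eta_t\in\cdot\mid\tau>t)=\mu$ for all $t$.
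\item $\mu$ is the \emph{quasi-limiting distribution}, or \emph{Yaglom limit}, of $\nu$ if $\mu_t\to\mu$.
\item $\beta$ is the \emph{quasi-ergodic distribution} of $\nu$ if $\frac1t\int_0^t\P_\nu(\eta_s\in\cdot\mid\tau>t)\,ds\to\beta$.
\end{enumerate}
\end{definition}

The hitting problem for $\Lambda=\{0\}$ was studied by Asselah and Dai Pra \cite{AD01}. For $d\le2$ the Yaglom limit is the empty configuration. For $d\geq3$, $Z_t$ decays at an exponential rate $\lambda(\rho)>0$, and they obtained a quasi-stationary distribution from Ces\`aro averages of $\mu_t$. For $d\geq5$, Asselah and Ferrari \cite{AF02} proved that $d\mu_t/d\nu$ converges in $L^2(\nu)$ and that $e^{\lambda t}Z_t$ has a positive limit. Another proof was given in \cite{AD04}, along with a description of the conditioned trajectory. These arguments rest on a uniform $L^2$ bound for $d\mu_t/d\nu$. For $d=3$ and $d=4$, Asselah and Ferrari \cite[Section 1]{AF02} conjectured that the Yaglom limit exists and is singular with respect to $\nu$.

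The conjecture was made by analogy with independent random walks. For these, the conditioned laws are explicit Poisson measures, which decrease in time \cite{AD01,AF06}. For the exclusion process, the leading order of $\log Z_t$ for a large target was predicted by macroscopic fluctuation theory in \cite{MVK}. To our knowledge, the conjecture has remained open, and no correction to the exponential decay of $Z_t$ has been identified in dimensions $3$ and $4$.

The first goal of this paper is to prove the conjecture. We start from the duality of \cite{AF02}, which represents $\mu_t$ through an exclusion process with a source. That process is strongly Rayleigh in the sense of Borcea, Br\"and\'en and Liggett \cite{BBL}. We use this property to compare the conditioned evolutions started from two initial states, and we deduce that $\mu_t$ is monotone in $t$. No integrability is needed, so the argument works on any set $S$.

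The second goal is to describe the singular case more precisely. The ratio $Z_{2t}/Z_t^2$ is an exponential moment of the overlap of two independent dual processes. We show that this overlap is nearly Poisson, and that its far part has little effect on its local part. This gives a quasi-ergodic distribution. In the last section we apply these results to $\Z^d$, where a heat equation for the dual density yields the corrections to the exponential decay.

\section{Assumptions and main results}

Consider one random walk with jump rates $q$, started at $x$ and killed at rate $k$. Let $h_t(x)$ be the probability that it is killed before time $t$, and let $h=\lim_{t\to\infty}h_t$. The first theorem needs no further assumption.

\begin{theorem}\label{th1}
The measures $\mu_t$ decrease stochastically to a quasi-stationary distribution $\mu_\rho$. One has $\P_{\mu_\rho}(\tau>t)=e^{-\lambda t}$, where $\lambda=\lambda(\rho)=-\lim_t t^{-1}\log Z_t$, and
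\begin{equation}\label{profile}
\rho(1-\rho)h(x)\leq\rho-\mu_\rho(x\in\eta)\leq\rho h(x),\qquad x\in S.
\end{equation}
Moreover:
\begin{enumerate}[a)]
\item if $\sum_xh(x)^2<\infty$, then $\mu_\rho$ has a density in $L^2(\nu)$ and $e^{\lambda t}Z_t$ has a positive limit;
\item if $\sum_xh(x)^2=\infty$, then $\mu_\rho$ is singular with respect to $\nu$ and $e^{\lambda t}Z_t\to0$.
\end{enumerate}
\end{theorem}

To describe the middle of the conditioned trajectory, we need $h$ to vanish at infinity.

\begin{hzero}
For each $\varepsilon>0$, the set $\{x:h(x)>\varepsilon\}$ is finite.
\end{hzero}

\begin{theorem}\label{th2}
Under $(\mathrm H_0)$, there is a probability measure $\beta_\rho$ such that
\[
\P_\nu(\eta_s\in\cdot\mid\tau>s+t)\longrightarrow\beta_\rho\qquad\text{as }\min(s,t)\to\infty.
\]
In particular, $\beta_\rho$ is the quasi-ergodic distribution of $\nu$.
\end{theorem}

The next assumption covers both examples of the introduction when $d\geq3$.

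\begin{hlat}
$S=\Z^d\setminus\Lambda$, where $d\geq3$ and $\Lambda$ is finite, possibly empty. The rate $q(x,y)$ is $1$ for nearest neighbours and $0$ otherwise. The function $k$ is not identically zero on the infinite component of $S$.
\end{hlat}

Under $(\mathrm H_d)$, $h(x)$ is of order $|x|^{2-d}$ for large $|x|$ (see Subsection \ref{prel}). So $(\mathrm H_0)$ holds, and $\sum h^2=\infty$ exactly when $d\le4$. Taking $\Lambda=\{0\}$ in the following corollary gives the conjecture of \cite{AF02}.

\begin{corollary}
In the hitting problem with $d\in\{3,4\}$, for every finite $\Lambda\neq\emptyset$ and every $\rho\in(0,1)$, the Yaglom limit exists and is singular with respect to $\nu_\rho$.
\end{corollary}

Our last result gives the rate at which $e^{\lambda t}Z_t$ tends to zero in these dimensions.

\begin{theorem}\label{th3}
Assume $(\mathrm H_d)$ with $d\in\{3,4\}$. Then $\lambda$ is real analytic on $(0,1)$, and $\lambda'(\rho)\geq\lambda(\rho)/\rho>0$. Put $\sigma=\rho(1-\rho)\lambda'(\rho)^2$.
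\begin{enumerate}[a)]
\item If $d=3$, then for every $\varepsilon>0$, as $t\to\infty$,
\[
Z_t=\exp\Big(-\lambda t-\frac{\sigma}{2\pi^{3/2}}\sqrt t+O(t^\varepsilon)\Big).
\]
\item If $d=4$, then there is $C\in(0,\infty)$ such that, as $t\to\infty$,
\[
Z_t\sim C\,t^{-\sigma/(16\pi^2)}\,e^{-\lambda t}.
\]
\end{enumerate}
\end{theorem}

In dimension $3$ we do not identify the term hidden in $O(t^\varepsilon)$. Throughout the paper we write
\[
z=1-\rho,\qquad a=\rho/z,\qquad\text{so that}\quad 1+a=1/z.
\]

\section{Monotone convergence towards the quasi-limiting distribution}

\subsection{Preliminaries on strongly Rayleigh sets}

For a function $w$ and a finite set $R$, write $w^R=\prod_{x\in R}w(x)$. A random subset $R$ of $S$ is \emph{strongly Rayleigh} if, for every finite $E\subset S$, the polynomial $\E[w^{R\cap E}]$ does not vanish when all the $w(x)$ have positive imaginary part. To \emph{tilt} the law of a finite random set by a function $w>0$ means to multiply it by $w^R$ and normalize. We first recall the known facts that we need.

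\begin{proposition}[\cite{BBL,W}]\label{known}
Let $R$ be a strongly Rayleigh subset of a finite set.
\begin{enumerate}[(i)]
\item The property is preserved by weak limits, by restriction to a subset, by conditioning on $\{x\in R\}$ or $\{x\notin R\}$, and by tilting. The variable $|R|$ has the law of a sum of independent Bernoulli variables \cite{BBL}.
\item Increasing functions of $R$ that depend on disjoint sets of sites have non-positive covariance \cite[Theorem 4.9]{BBL}.
\item $R$ has the law of the restriction of a strongly Rayleigh subset, with deterministic cardinality, of a larger finite set \cite[Theorem 4.2]{BBL}.
\item The property is preserved by symmetric stirring \cite[Proposition 5.1]{BBL}, and also when each site is in addition filled at a constant rate \cite[Section 7]{W}.
\end{enumerate}
\end{proposition}

The closure properties in (i), and (ii), extend to countable $S$ by exhaustion with finite sets. For tilting by a bounded $w$, this uses dominated convergence and the condition $\E[C^{|R|}]<\infty$ for all $C$. That condition holds for every set that we tilt.

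For a random set $R$ and a finite $D\subset S$, we write
\[
m(D)=\P(D\subset R),\qquad m(x)=m(\{x\}),\qquad \gamma(x,y)=-\Cov(\1_{x\in R},\1_{y\in R}).
\]
When $m(D)>0$, we also write $m^D(x)=\P(x\in R\mid D\subset R)$. Part a) of the next lemma is known (see \cite{GLP}); we include its short proof.

\begin{lemma}\label{basic}
Let $R$ be strongly Rayleigh.
\begin{enumerate}[a)]
\item $\gamma(x,y)\geq0$ for $x\neq y$, and $\sum_{x\neq y}\gamma(x,y)\leq m(y)(1-m(y))$ for each fixed $y$.
\item If $D\subset D'$ are finite and $m(D')>0$, then $m^{D'}\leq m^D$ outside $D'$, and
\[
\sum_{x\notin D'}\big(m^D(x)-m^{D'}(x)\big)\leq|D'\setminus D|.
\]
In particular, $m(D\cup\{x\})\leq m(D)m(x)$ for $x\notin D$, and $m(D)\leq\prod_{x\in D}m(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a), we may assume that $S$ is finite. In the extension given by (iii), the covariances of $\1_{y\in R}$ with all the sites, $y$ included, add up to zero. By (ii), all of them except the variance are non-positive. This gives a).

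For $x\ne y$ we have $m(x)-m^{\{y\}}(x)=\gamma(x,y)/m(y)$. By a), these numbers are non-negative and their sum over $x$ is at most $1$. To get b), condition on the points of $D'\setminus D$ one at a time and use (i).
\end{proof}

\subsection{The dual process}

For a finite set $B$, let $(R_t^B)_{t\ge0}$ start from $B$, evolve by stirring, and gain the site $x$ at each mark at $x$. We write $R_t=R_t^\emptyset$. The variable $|R^B_t|-|B|$ is dominated by a Poisson variable of mean $t\sum k$. Following the stirring path backwards from $x$ gives $\P(x\in R_t)=h_t(x)$.

The event $\{\tau>t,\ \eta_t\cap B=\emptyset\}$ occurs if and only if every stirring path which meets a mark before time $t$, or which ends in $B$, starts from an empty site. Reversing time gives, as in \cite{AF02}, the duality formula
\begin{equation}\label{duality}
\P_\eta(\tau>t,\ \eta_t\cap B=\emptyset)=\P(R_t^B\cap\eta=\emptyset).
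\end{equation}
Let $P_tf(\eta)=\E_\eta[f(\eta_t);\tau>t]$ and $u_t=P_t1$. Since $R_t^B$ is finite, \eqref{duality} shows that $P_t$ preserves continuous functions. By reversibility, $P_t$ is symmetric in $L^2(\nu)$. Therefore
\begin{equation}\label{bridge}
Z_t=\E[z^{|R_t|}],\qquad \P_\nu(\eta_s\in d\eta\mid\tau>s+t)=\frac{u_s(\eta)u_t(\eta)}{Z_{s+t}}\,\nu(d\eta).
\end{equation}

For a bounded function $w>0$, let $\pi_t^w$ be the law of $R_t$ tilted by $w$. We write $\pi_t$ when $w\equiv z$, and we denote by $m_t$ and $\gamma_t$ the quantities $m$ and $\gamma$ associated with $\pi_t$. By \eqref{duality} and \eqref{bridge},
\[
\mu_t(B\subset\eta)=\rho^{|B|}\,\pi_t(R\cap B=\emptyset).
\]
This says that
\begin{equation}\label{thin}
\mu_t\text{ is the law of }\eta\setminus R,\text{ where }\eta\sim\nu\text{ and }R\sim\pi_t\text{ are independent.}
\end{equation}

\subsection{Monotonicity and convergence}

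The set $R_t$ is stochastically increasing in $t$, but tilting does not preserve stochastic order in general. The following proposition shows that here it does.

\begin{proposition}\label{mono}
For every bounded $w>0$, the law $\pi_t^w$ is strongly Rayleigh and stochastically non-decreasing in $t$. Moreover,
\begin{equation}\label{mh}
z\,h_t\leq m_t\leq h_t.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: The strong Rayleigh property.} The dual process has finitely many particles, each of which jumps finitely often on $[0,t]$. Almost surely, it therefore coincides on $[0,t]$ with the process restricted to a finite set $S_n\uparrow S$ for all large $n$. By Proposition \ref{known} (iv) and (i), the dual process preserves the strong Rayleigh property. So $R_t$ and its tilts are strongly Rayleigh.

\emph{Step 2: Comparison of two initial states.} Fix $y\in S$, and let $\pi_t^{y,w}$ be the law of $R_t^{\{y\}}$ tilted by $w$. Add to $S$ an isolated site $*$ which receives no marks. Start the dual process from $\{*\}$ or from $\{y\}$, each with probability $1/2$. This initial law is strongly Rayleigh, since its polynomial is $(w(*)+w(y))/2$. Hence the law at time $t$, tilted by $w$ on $S$, is strongly Rayleigh. Its restriction to $S$ is $\pi_t^w$ given $*\in R$, and $\pi_t^{y,w}$ given $*\notin R$. By (ii), for every increasing local function $f$,
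\begin{equation}\label{compare}
\pi_t^{y,w}(f)\geq\pi_t^w(f).
\end{equation}

\emph{Step 3: Monotonicity.} Conditioning on the first mark gives, for any $\varphi$ with $|\varphi(R)|\leq C^{|R|+1}$,
\[
\frac d{dt}\E[\varphi(R_t)]=\sum_yk(y)\big(\E[\varphi(R_t^{\{y\}})]-\E[\varphi(R_t)]\big).
\]
Apply this to $\varphi(R)=w^Rf(R)$ and to $\varphi(R)=w^R$. By \eqref{compare},
\[
\frac d{dt}\pi_t^w(f)=\sum_yk(y)\,\frac{\E[w^{R_t^{\{y\}}}]}{\E[w^{R_t}]}\,\big(\pi_t^{y,w}(f)-\pi_t^w(f)\big)\geq0.
\]

\emph{Step 4: Proof of \eqref{mh}.} We may assume that $h_t(x)>0$. For a constant tilt $\zeta>0$, the derivative of $\log\pi_t^\zeta(x\in R)$ with respect to $\log\zeta$ is $\Cov(\1_{x\in R},|R|)/\pi_t^\zeta(x\in R)$, the covariance being taken under $\pi_t^\zeta$. By Lemma \ref{basic} a), this derivative lies in $[0,1]$. It remains to integrate from $\zeta=z$ to $\zeta=1$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{th1}]
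Increasing local functions span all local functions. So $\pi_t$ converges weakly to a law $\pi_\infty$, and $m_t\uparrow m_\infty$ with $zh\leq m_\infty\leq h$. By \eqref{thin}, $\mu_t$ decreases to the law $\mu_\rho$ of $\eta\setminus R$, where now $R\sim\pi_\infty$. Since $\mu_\rho(x\in\eta)=\rho(1-m_\infty(x))$, we get \eqref{profile}.

The killing rate
\begin{equation}\label{rate}
r_t:=-\frac{Z_t'}{Z_t}=\mu_t(V)=\rho\sum_yk(y)\,(1-m_t(y))
\end{equation}
decreases to a limit $\lambda$. Hence $-t^{-1}\log Z_t\to\lambda$ and $Z_{t+s}/Z_t\to e^{-\lambda s}$. For continuous $f$, we let $t\to\infty$ in the identity $\mu_t(P_sf)=\mu_{t+s}(f)Z_{t+s}/Z_t$. This gives $\mu_\rho(P_sf)=e^{-\lambda s}\mu_\rho(f)$, so $\mu_\rho$ is quasi-stationary with rate $\lambda$.
\end{proof}

\begin{remark}
The beginning of the conditioned trajectory also converges. By reversibility, the law of $(\eta_u)_{u\leq s}$ under $\P_\nu(\cdot\mid\tau>T)$ is the time reversal of its law under $\P_{\mu_{T-s}}(\cdot\mid\tau>s)$. As $T\to\infty$, its finite-dimensional distributions therefore converge to those of the time reversal of $\P_{\mu_\rho}(\cdot\mid\tau>s)$.
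\end{remark}

\section{Survival probability and quasi-ergodic distribution}

Let $R_s$ and $R'_t$ come from two independent dual processes. By \eqref{duality} and \eqref{bridge}, $Z_{s+t}=\nu(u_su_t)=\E[z^{|R_s\cup R'_t|}]$. Since $|R\cup R'|=|R|+|R'|-|R\cap R'|$, this reads
\begin{equation}\label{overlapid}
\frac{Z_{s+t}}{Z_sZ_t}=\pi_s\otimes\pi_t\big[(1+a)^{|R\cap R'|}\big].
\end{equation}
Both subsections below study this expectation through the expansion
\begin{equation}\label{expansion}
(1+a)^{|R\cap R'\cap Q|}=\sum_{D\subset Q}a^{|D|}\,\1_{D\subset R}\,\1_{D\subset R'},
\end{equation}
where $D$ runs over finite sets.

\subsection{Absolute continuity or singularity}

The next lemma says that the overlap of two strongly Rayleigh sets is Poisson up to an error of third order.

\begin{lemma}\label{overlap}
Let $R,R'$ be independent, with the same strongly Rayleigh law and $\sum m<\infty$. Put $\Phi(Q)=\E[(1+a)^{|R\cap R'\cap Q|}]$. For every finite $Q\subset S$,
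\[
0\leq\log\Phi(Q)+a\sum_{Q^c}m^2-\log\Phi(S)\leq a^2\sum_{Q^c}m^3+2a^2\Big(\sup_{Q^c}m\Big)\sum_Qm^2.
\]
In particular,
\begin{equation}\label{poisson}
a\sum m^2-a^2\sum m^3\leq\log\Phi(S)\leq a\sum m^2.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Proof of \eqref{poisson}.} By \eqref{expansion} and Lemma \ref{basic} b),
\[
\Phi(S)=\sum_Da^{|D|}m(D)^2\leq\prod_x\big(1+am(x)^2\big),
\]
which gives the upper bound.

For a fixed finite set $A$, the variable $|R\cap A|$ has the law of a sum of independent Bernoulli variables, with parameters $b_i$. Comparing means and variances gives
\[
\sum_ib_i=\sum_{x\in A}m(x),\qquad \sum_ib_i^2=\sum_{x\in A}m(x)^2+\sum_{x,y\in A,\ x\neq y}\gamma(x,y).
\]
Moreover,
\[
\log\E[(1+a)^{|R\cap A|}]=\sum_i\log(1+ab_i)\geq a\sum_ib_i-\frac{a^2}2\sum_ib_i^2.
\]
Take $A=R'$ and apply Jensen's inequality:
\[
\log\Phi(S)\geq a\sum m^2-\frac{a^2}2\Big(\sum m^3+\sum_{x\neq y}\gamma(x,y)\,m(\{x,y\})\Big).
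\]
We have $m(\{x,y\})\leq m(x)m(y)\leq(m(x)^2+m(y)^2)/2$. By Lemma \ref{basic} a), the last sum is therefore at most $\sum m^3$. This proves \eqref{poisson}.

\emph{Step 2: General $Q$.} Let $D$ be a random subset of $Q$ with weights $a^{|D|}m(D)^2/\Phi(Q)$. By Lemma \ref{basic} b), $\P(x\in D)\leq am(x)^2$, so $\E|D|\leq a\sum_Qm^2$.

By \eqref{expansion}, $\Phi(S)/\Phi(Q)=\E[\Phi^D]$. Here $\Phi^D$ is the quantity $\Phi(S)$ for the strongly Rayleigh law of $R\setminus Q$ given $D\subset R$. This law has marginals $m^D\leq m$ on $Q^c$, and $\sum_{Q^c}(m-m^D)\leq|D|$. So \eqref{poisson} gives
\[
a\sum_{Q^c}m^2-2a|D|\sup_{Q^c}m-a^2\sum_{Q^c}m^3\leq\log\Phi^D\leq a\sum_{Q^c}m^2.
\]
We conclude by averaging over $D$, using Jensen's inequality for the lower bound.
\end{proof}

Let $\Phi_t$ be the function $\Phi$ associated with $\pi_t$, and define
\[
F(t)=-\log Z_t-\lambda t=\int_0^t(r_s-\lambda)\,ds,\qquad G(t)=2F(t)-F(2t).
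\]
By \eqref{overlapid},
\[
G(t)=\log\big(Z_{2t}/Z_t^2\big)=\log\Phi_t(S).
\]
Note that $Z_{2t}/Z_t^2$ is the squared $L^2(\nu)$ norm of $d\mu_t/d\nu$, as observed in \cite{AF02}. Since $r_t$ decreases to $\lambda$, the functions $F$ and $G$ are non-decreasing and $F(t)/t\to0$. A telescoping sum then gives
\begin{equation}\label{FG}
F(t)=\sum_{n\geq0}2^{-n-1}\,G(2^nt).
\end{equation}

\begin{proof}[End of the proof of Theorem \ref{th1}]
By \eqref{FG}, $F$ and $G$ have the same limit in $[0,\infty]$. By Jensen's inequality, \eqref{poisson} and \eqref{mh},
\begin{equation}\label{Gbound}
z^2\log(1+a)\sum h_t^2\leq G(t)\leq a\sum h_t^2.
\end{equation}
Hence $e^{\lambda t}Z_t=e^{-F(t)}$ has a positive limit if $\sum h^2<\infty$, and tends to zero otherwise. In the first case the densities $d\mu_t/d\nu$ are bounded in $L^2(\nu)$, so the weak limit $\mu_\rho$ has a density in $L^2(\nu)$.

Suppose now that $\sum h^2=\infty$. Take finite sets $S_n\uparrow S$. By \eqref{mh}, $s_n=\sum_{S_n}m_\infty^2$ tends to infinity. Consider
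\[
Y_n=\frac1{s_n}\sum_{x\in S_n}m_\infty(x)\,(\rho-\1_{x\in\eta}).
\]
Its mean is $0$ under $\nu$ and $\rho$ under $\mu_\rho$. Under $\mu_\rho$, the occupations of two distinct sites $x,y$ have covariance $-\rho^2\gamma_\infty(x,y)\leq0$. So the variance of $Y_n$ is at most $1/(4s_n)$ under both measures. Along a subsequence, $Y_n\to0$ $\nu$-almost surely and $Y_n\to\rho$ $\mu_\rho$-almost surely. The two measures are therefore mutually singular.
\end{proof}

\subsection{Quasi-ergodic distribution}

When $\sum h^2=\infty$, the expectation \eqref{overlapid} diverges as $s,t\to\infty$. We show that its divergent part has little influence on local events.

Let $R,R'$ be independent strongly Rayleigh sets, with correlation functions $m,m'$ and summable marginals. For finite sets $B,B'\subset Q$, put
\[
W_Q=\frac{\E[(1+a)^{|R\cap R'\cap Q|};\,B\subset R,\ B'\subset R']}{\E[(1+a)^{|R\cap R'\cap Q|}]}
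=\frac{\sum_{D\subset Q}a^{|D|}\,m(D\cup B)\,m'(D\cup B')}{\sum_{D\subset Q}a^{|D|}\,m(D)\,m'(D)}.
\]

\begin{lemma}\label{decoupling}
Assume that $m(x),m'(x)\leq h(x)$ for all $x$, and that $m(B)m'(B')>0$. Let $Q_0\supset B\cup B'$ be a finite set outside which $h\leq1/(4a)$. Then, for every finite $Q\supset Q_0$,
\[
|\log W_S-\log W_Q|\leq8a\,|Q_0|\,\sup_{Q^c}h.
\]
\end{lemma}

We first deduce the theorem, and then prove the lemma.

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\widehat\P_{s,t}$ be the probability measure proportional to $(1+a)^{|R\cap R'|}\,\pi_s\otimes\pi_t$. By \eqref{duality} and \eqref{bridge}, for every finite set $A$,
\[
\P_\nu(A\subset\eta_s\mid\tau>s+t)=\rho^{|A|}\,\widehat\P_{s,t}\big((R\cup R')\cap A=\emptyset\big).
\]
By inclusion--exclusion, it is enough to prove that $W_S=\widehat\P_{s,t}(B\subset R,\ B'\subset R')$ converges for all finite $B,B'$.

For finite $Q$, the ratio $W_Q$ converges as $\min(s,t)\to\infty$, because $\pi_t\to\pi_\infty$ and the denominator is at least $1$. Both $W_Q$ and $W_S$ lie in $[0,1]$, and both vanish if $m_s(B)m_t(B')=0$. By Lemma \ref{decoupling}, \eqref{mh} and $(\mathrm H_0)$, we have $\sup_{s,t}|W_S-W_Q|\to0$ as $Q\uparrow S$. Hence $W_S$ converges. The statement on time averages follows by bounded convergence.
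\end{proof}

The proof of the lemma follows the pattern of Dobrushin's comparison method \cite{Dob}, with Lemma \ref{basic} b) as the bound on influences.

\begin{proof}[Proof of Lemma \ref{decoupling}]
By monotone convergence of the numerator and the denominator, we may replace $S$ by a finite set $E\supset Q$.

\emph{Step 1: Interpolation.} For $\theta\in(0,1]$, let $a_x=a$ on $Q$ and $a_x=\theta a$ on $E\setminus Q$. Let $D$ and $\widetilde D$ be random subsets of $E$ with respective weights
\[
m(D)\,m'(D)\prod_{x\in D}a_x\qquad\text{and}\qquad m(\widetilde D\cup B)\,m'(\widetilde D\cup B')\prod_{x\in\widetilde D}a_x.
\]
Let $W(\theta)$ be the second total weight divided by the first. Then $W(0+)=W_Q$, $W(1)=W_E$, and
\begin{equation}\label{deriv}
\frac d{d\theta}\log W(\theta)=\frac1\theta\big(\E|\widetilde D\setminus Q|-\E|D\setminus Q|\big).
\end{equation}

\emph{Step 2: Coupling.} The law of $D$ is reversible for the chain in which each point is deleted at rate $1$, and each $x\notin D$ is added at rate
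\[
b(x)=a_x\,m^D(x)\,m'^{\,D}(x).
\]
The same holds for $\widetilde D$, with the rate $\widetilde b(x)=a_x\,m^{\widetilde D\cup B}(x)\,m'^{\,\widetilde D\cup B'}(x)$. Each chain is irreducible on the support of its law.

Couple the two chains by using the same deletion clocks, and by adding a site absent from both sets simultaneously at rate $\min(b,\widetilde b)$. Let $(D,\widetilde D)$ follow a stationary law of the coupled chain; its marginals are the two laws above. A disagreement at $x$ disappears at rate at least $1$. It appears at rate $|b(x)-\widetilde b(x)|$ when $x\notin D\cup\widetilde D$. By stationarity,
\begin{equation}\label{disagree}
\P(x\in D\triangle\widetilde D)\leq\E\big[|b(x)-\widetilde b(x)|;\ x\notin D\cup\widetilde D\big].
\end{equation}

\emph{Step 3: Counting disagreements.} For $x\notin Q_0\cup D\cup\widetilde D$, all four conditional marginals are at most $h(x)$. So $|b(x)-\widetilde b(x)|\leq a_xh(x)\delta(x)$, where
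\[
\delta(x)=|m^D(x)-m^{\widetilde D\cup B}(x)|+|m'^{\,D}(x)-m'^{\,\widetilde D\cup B'}(x)|.
\]
Compare $m^D$ and $m^{\widetilde D\cup B}$ with $m^{D\cap(\widetilde D\cup B)}$, and do the same for $m'$. Lemma \ref{basic} b) gives
\[
\sum_{x\notin Q_0\cup D\cup\widetilde D}\delta(x)\leq|D\triangle(\widetilde D\cup B)|+|D\triangle(\widetilde D\cup B')|\leq2|D\triangle\widetilde D|+2|Q_0|.
\]
Let $N=\E|D\triangle\widetilde D|$. Summing \eqref{disagree} over $x\notin Q_0$ gives $N\leq|Q_0|+\frac14(2N+2|Q_0|)$, that is, $N\leq3|Q_0|$. Summing it over $x\notin Q$ now gives
\[
\E\big|(D\triangle\widetilde D)\setminus Q\big|\leq8\,\theta a\,|Q_0|\,\sup_{Q^c}h.
\]
We insert this bound in \eqref{deriv} and integrate over $\theta$.
\end{proof}

\section{Example: exclusion on $\Z^d$}

We now assume $(\mathrm H_d)$ and prove Theorem \ref{th3}. By \eqref{poisson} and \eqref{FG}, the main task is to estimate $\sum m_t^2$. Constants denoted by $C$ may depend on $d,\Lambda,k,\rho$ and on the exponents introduced below, but not on time or space variables.

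\subsection{Preliminary estimates}\label{prel}

Let $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$ on $\Z^d$, and let $p_t(x)$ be the law at time $t$ of the walk generated by $\Delta$ and started at $0$. Put $g_t=\int_0^tp_s\,ds$. We use the standard estimates (see \cite{LL})
\[
p_t(0)=(4\pi t)^{-d/2}(1+O(1/t)),\qquad g_\infty(x)\asymp(1+|x|)^{2-d}.
\]
Since $\sum_xg_t(x)^2=\int_0^{2t}\min(s,2t-s)\,p_s(0)\,ds$, they give, for some constant $c$,
\begin{equation}\label{green}
\sum_xg_t(x)^2=
\begin{cases}
4(2-\sqrt2)(4\pi)^{-3/2}\sqrt t+O(1),&d=3,\\
(16\pi^2)^{-1}\log t+c+o(1),&d=4.
\end{cases}
\end{equation}

Let $H$ be a finite set containing $\Lambda$, its neighbours and the support of $k$. Until it hits $H$, the walk on $S$ is the walk on $\Z^d$. After hitting $H$, the latter spends there an expected time bounded below during the next unit of time. Therefore
\begin{equation}\label{hg}
h_t(x)\leq C\sum_{y\in H}g_{t+1}(x-y).
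\end{equation}
Conversely, from a distant site $x$ the walk hits $H$ with probability of order $|x|^{2-d}$. It does so in the infinite component of $S$, and is then killed with probability bounded below. Hence $h(x)\asymp|x|^{2-d}$ for large $|x|$. In particular $h<1$ on the infinite component, and \eqref{rate} and \eqref{mh} give $\lambda\geq\rho\sum k(1-h)>0$.

From now on $d\in\{3,4\}$. By \eqref{Gbound}, \eqref{hg} and \eqref{green}, $G(t)\leq C\sqrt t$ for $t\geq1$. By \eqref{FG}, the same holds for $F$. As $r_t$ is non-increasing, we have $r_t-\lambda\leq F(t)/t$. Using \eqref{rate}, we obtain for $t\geq1$ and for $y$ in the support of $k$
\begin{equation}\label{apriori}
0\leq r_t-\lambda\leq Ct^{-1/2},\qquad 0\leq m_\infty(y)-m_t(y)\leq Ct^{-1/2}.
\end{equation}
These bounds are locally uniform in $\rho\in(0,1)$.

We shall need to differentiate such estimates with respect to a tilt. The next two lemmas make this possible. Let $U=\C\setminus(-\infty,0]$.

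\begin{lemma}\label{holo}
Let $R$ be strongly Rayleigh, with $\E[C^{|R|}]<\infty$ for all $C$. Let $y\in S$ and $A\subset S$. The function
\[
\varphi(\zeta)=\frac{\E[\zeta^{|R\cap A|};\,y\in R]}{\E[\zeta^{|R\cap A|}]},\qquad\zeta>0,
\]
extends holomorphically to $U$. On each compact subset of $U$, it is bounded by a constant that depends only on this subset.
\end{lemma}

\begin{proof}
Consider the entire functions
\[
f_0(\zeta)=\E[\zeta^{|R\cap A\setminus\{y\}|};\,y\notin R],\qquad f_1(\zeta)=\E[\zeta^{|R\cap A\setminus\{y\}|};\,y\in R].
\]
We may assume that $f_1\not\equiv0$. By the strong Rayleigh property and Hurwitz's theorem, $f_0(\zeta)+uf_1(\zeta)\neq0$ when $\im\zeta>0$ and $\im u>0$. For the same reason, applied to $R$ given $y\in R$, the function $f_1$ has no zero in $U$. It follows that $\im(f_0/f_1)\geq0$ in the upper half-plane.

If $y\notin A$, put $\psi=1+f_0/f_1$, so that $\varphi=1/\psi$. If $y\in A$, put $\psi=\zeta+f_0/f_1$, so that $\varphi=\zeta/\psi$. In both cases $\psi$ is positive on $(0,\infty)$ and $\psi(1)\geq1$. By the minimum principle for $\im\psi$ and by symmetry, either $\psi$ is constant or it takes non-real values at non-real points. So $\psi$ maps $U$ into $U$.

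The function $\psi^{-1/2}$ thus has positive real part on the simply connected domain $U$, and its value at $1$ lies in $(0,1]$. By the Schwarz lemma, such functions are uniformly bounded on compact sets.
\end{proof}

\begin{lemma}\label{interp}
Let $f$ be holomorphic and bounded by $M$ on the disc of centre $\zeta_0$ and radius $2\delta$. Suppose that $|f|\leq\varepsilon$ on the segment $[\zeta_0,\zeta_0+\delta]$. Then $|f'(\zeta_0)|\leq C(M,\delta,\alpha)\,\varepsilon^\alpha$ for every $\alpha\in(0,1)$.
\end{lemma}

\begin{proof}
By Cauchy's estimates, we may assume that $\varepsilon$ is small. For $n\geq1$ and $0<\ell\leq\delta/n$, the finite difference formula of order $n$ gives
\[
f'(\zeta_0)=\ell^{-1}\sum_{i=0}^nc_{n,i}\,f(\zeta_0+i\ell)+O(\ell^n),
\]
where the $c_{n,i}$ are universal and the error constant depends only on $M,\delta,n$. Take $\ell=\varepsilon^{1/(n+1)}$, with $n/(n+1)\geq\alpha$.
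\end{proof}

\subsection{A heat equation for the dual density}

Let $\Delta_S$ be the generator of the walk on $S$. Stirring preserves $|R|$, and a mark at a vacant site multiplies $z^{|R|}$ by $z$. The forward equation for the dual process therefore gives, for $x\in S$,
\begin{align*}
\frac d{dt}\E[z^{|R_t|};x\in R_t]
&=Z_t\Big(\Delta_Sm_t(x)+zk(x)(1-m_t(x))-\rho\sum_yk(y)\,\pi_t(x\in R,\,y\notin R)\Big).
\end{align*}
Extend $m_t$, $\Delta_Sm_t$, $\gamma_t$ and $k$ by zero on $\Lambda$. Dividing by $Z_t$ and using \eqref{rate}, we obtain on $\Z^d$
\begin{equation}\label{heat}
\partial_tm_t=\Delta m_t+j_t,\qquad m_0=0,
\end{equation}
with the source
\[
j_t(x)=zk(x)(1-m_t(x))-\rho\sum_yk(y)\gamma_t(x,y)+(\Delta_S-\Delta)m_t(x).
\]
The second term includes $y=x$, for which $\gamma_t(x,x)=-m_t(x)(1-m_t(x))$. The third term is bounded, is supported in $H$, and has sum zero. By Lemma \ref{basic} a), $j_t$ is bounded in $\ell^1$. It converges pointwise as $t\to\infty$, because $\pi_t$ converges.

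Let $J_t=\sum_xj_t(x)$. Since $z\,\partial_zm_t(y)=\Cov_{\pi_t}(\1_{y\in R},|R|)$, formula \eqref{rate} gives
\begin{equation}\label{mass}
J_t=z\sum_yk(y)(1-m_t(y))+\rho\sum_yk(y)\Cov_{\pi_t}(\1_{y\in R},|R|)=z\,\partial_\rho r_t.
\end{equation}
This identity is the reason why $\lambda'(\rho)$ appears in Theorem \ref{th3}.

\begin{proposition}\label{source}
The function $\lambda$ is real analytic on $(0,1)$, and $\lambda'(\rho)\geq\lambda(\rho)/\rho$. Put $J=z\lambda'(\rho)$. For every $\alpha\in(0,1)$ and all $t>0$,
\[
|J_t-J|\leq Ct^{-\alpha/2}\qquad\text{and}\qquad\sum_x|x|^\alpha\,|j_t(x)|\leq C.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: The mass of the source.} Apply Lemma \ref{holo} to $R_t$, with $A=S$ and $\zeta=1-\rho$. By \eqref{rate}, the functions $\rho\mapsto r_t$ are holomorphic on $\C\setminus[1,\infty)$, and locally bounded there uniformly in $t$. They converge on $(0,1)$. By Vitali's theorem, $\lambda$ is holomorphic and $\partial_\rho r_t\to\lambda'$.

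The covariances in \eqref{mass} are non-negative by Lemma \ref{basic} a). So $\partial_\rho r_t\geq r_t/\rho$, and $\lambda'\geq\lambda/\rho$. For $t\geq1$, Lemma \ref{interp} applied to $r_t-\lambda$, together with \eqref{apriori}, gives $|J_t-J|\leq Ct^{-\alpha/2}$. For $t\leq1$, this holds because $J_t$ is bounded.

\emph{Step 2: Reduction of the second bound.} Fix $y$ in the support of $k$. By summation over dyadic annuli, it suffices to prove that, for every $\alpha\in(0,1)$ and all large $L$,
\begin{equation}\label{tail}
\sup_{t\geq0}\sum_{|x|>L}\gamma_t(x,y)\leq CL^{-\alpha}.
\end{equation}
Let $A=\{x\in S:|x|>L\}$, with $L$ so large that $y\notin A$. Let $\varphi_t(\zeta)=\pi_t^w(y\in R)$, where $w=z\zeta$ on $A$ and $w=z$ elsewhere. This is the function of Lemma \ref{holo} for the law $\pi_t$, and
\[
\varphi_t(1)=m_t(y),\qquad-\varphi_t'(1)=\sum_{x\in A}\gamma_t(x,y).
\]
The function $\varphi_t(\zeta)$ is non-increasing in $\zeta>0$ by Lemma \ref{basic} a), and non-decreasing in $t$ by Proposition \ref{mono}. We use these two monotonicities to bound $\varphi_t(1)-\varphi_t(\zeta)$ uniformly in $t$.

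\emph{Step 3: Proof of \eqref{tail}.} Choose $\alpha'\in(\alpha,1)$ and put $s=L^{2\alpha'}$. The moment of order $2n$ of $p_u$ is $O((1+u)^n)$. So, by \eqref{hg} and Markov's inequality with $n$ large,
\[
\sum_Ah_s\leq Cs^{n+1}L^{-2n}\leq C/L.
\]
Let $\zeta\in[1,2]$. For $t\leq s$, Lemma \ref{basic} b) and \eqref{mh} give
\[
\pi_t\big[\zeta^{|R\cap A|}\big]\leq\prod_{x\in A}(1+m_t(x))\leq e^{C/L}.
\]
Hence $\varphi_t(\zeta)\geq m_t(y)e^{-C/L}\geq m_t(y)-C/L$. For $t\geq s$, monotonicity in time and \eqref{apriori} give
\[
\varphi_t(\zeta)\geq\varphi_s(\zeta)\geq m_s(y)-C/L\geq m_t(y)-Cs^{-1/2}-C/L.
\]
In both cases, $0\leq\varphi_t(1)-\varphi_t(\zeta)\leq CL^{-\alpha'}$ on $[1,2]$. Lemma \ref{holo} allows us to apply Lemma \ref{interp} at $\zeta_0=1$, with $\delta=1/4$ and exponent $\alpha/\alpha'$. This gives \eqref{tail}.
\end{proof}

We can now compare $m_t$ with the solution $Jg_t$ of the heat equation with a constant point source.

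\begin{proposition}\label{ell2}
Let $I(t)=\sum m_t^2-J^2\sum g_t^2$. If $d=3$, then $I(t)=O(t^\varepsilon)$ for every $\varepsilon>0$. If $d=4$, then $I(t)$ has a finite limit.
\end{proposition}

\begin{proof}
Take Fourier transforms in the variable $\xi\in[-\pi,\pi]^d$, and let $\omega=2\sum_i(1-\cos\xi_i)\asymp|\xi|^2$. By \eqref{heat},
\[
\widehat m_t(\xi)=\int_0^te^{-(t-s)\omega}\,\widehat j_s(\xi)\,ds,\qquad\widehat g_t(\xi)=\int_0^te^{-(t-s)\omega}\,ds.
\]
Put $v=\min(t,|\xi|^{-2})$. Both transforms are $O(v)$.

Fix $\alpha\in(0,1)$. Proposition \ref{source} gives $|\widehat j_s(\xi)-J|\leq C(|\xi|^\alpha+s^{-\alpha/2})$. We have $|\xi|^\alpha v\leq v^{1-\alpha/2}$. Splitting the integral at $s=v$, we also have
\[
\int_0^te^{-(t-s)\omega}s^{-\alpha/2}\,ds\leq Cv^{1-\alpha/2}.
\]
Therefore $|\widehat m_t-J\widehat g_t|\leq Cv^{1-\alpha/2}$, and
\begin{equation}\label{dom}
\big|\,|\widehat m_t|^2-J^2\,\widehat g_t^{\,2}\big|\leq C\min(t,|\xi|^{-2})^{2-\alpha/2}.
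\end{equation}
By Parseval's identity, $(2\pi)^dI(t)$ is the integral of $|\widehat m_t|^2-J^2\widehat g_t^{\,2}$.

If $d=3$, the right side of \eqref{dom} has integral $O(t^{(1-\alpha)/2})$. We choose $\alpha$ close to $1$.

If $d=4$, it is bounded by the integrable function $C|\xi|^{\alpha-4}$. Moreover $j_s$ converges pointwise and has a bounded moment of order $\alpha$, so it converges in $\ell^1$. Hence $\widehat m_t(\xi)$ and $\widehat g_t(\xi)$ converge for every $\xi\neq0$, and dominated convergence applies.
\end{proof}

\subsection{Survival asymptotics in dimensions $3$ and $4$}

\begin{proof}[Proof of Theorem \ref{th3}]
The statements about $\lambda$ follow from Proposition \ref{source} and from $\lambda>0$. Recall that $Z_t=e^{-\lambda t-F(t)}$, and note that $aJ^2=\rho z\lambda'(\rho)^2=\sigma$.

\emph{Dimension $3$.} We have $m_t(x)\leq C(1+|x|)^{-1}$ and $\sum m_t\leq\E|R_t|\leq Ct$. Splitting the sum at $|x|=t$ gives $\sum m_t^3=O(\log t)$. By \eqref{poisson}, Proposition \ref{ell2} and \eqref{green}, for every $\varepsilon\in(0,1/2)$,
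\[
G(t)=4(2-\sqrt2)(4\pi)^{-3/2}\,\sigma\sqrt t+O(t^\varepsilon).
\]
Since $\sum_{n\geq0}2^{-n-1}2^{n/2}=1/(2-\sqrt2)$, formula \eqref{FG} gives
\[
F(t)=\frac{\sigma}{2\pi^{3/2}}\sqrt t+O(t^\varepsilon).
\]

\emph{Dimension $4$.} For $Q\subset S$, put $e_t(Q)=a\sum_Qm_t^2-\log\Phi_t(Q)$. Let $Q_L=\{x\in S:|x|\leq L\}$. Since $m_t(x)\leq C(1+|x|)^{-2}$, Lemma \ref{overlap} gives, for $L\geq2$ and uniformly in $t$,
\[
0\leq e_t(S)-e_t(Q_L)\leq CL^{-2}\log L.
\]
For fixed $L$, $e_t(Q_L)$ converges as $t\to\infty$, because $\pi_t$ does. Hence $e_t(S)$ has a finite limit. By Proposition \ref{ell2} and \eqref{green},
\[
G(t)=a\sum m_t^2-e_t(S)=\frac\sigma{16\pi^2}\log t+c_1+o(1)
\]
for some constant $c_1$. By \eqref{FG}, $F(t)=\frac\sigma{16\pi^2}\log t+c_2+o(1)$ for another constant $c_2$. This is the claim, with $C=e^{-c_2}$.
\end{proof}

\begin{remark}
The derivative $F'(t)=r_t-\lambda$ is monotone, so the expansions of $F$ can be differentiated. In both dimensions this gives
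\[
\mu_t(V)-\mu_\rho(V)\sim\rho(1-\rho)\,\lambda'(\rho)^2\int_t^\infty p_s(0)\,ds.
\]
For the local function $V$, the convergence to the Yaglom limit thus has exact order $t^{1-d/2}$. In particular, criteria of Doeblin type such as that of \cite{CV}, which imply exponential convergence, cannot hold for this model.
\end{remark}

\end{document}
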